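\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\renewcommand{\theproposition}{\Alph{proposition}}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\FF}{\mathcal F}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dir}{dir}
\DeclareMathOperator{\diam}{diam}

\title{A short proof of Kunen's theorem\\ on homeomorphisms with small twist}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kunen proved from PFA that for every $\theta>\pi/2$, any two $\aleph_1$-dense subsets of $\R^n$ are matched by a bi-absolutely continuous homeomorphism of twist at most $\theta$. We give a short, self-contained proof of a stronger statement: after one of the sets is moved by a suitable linear map, arbitrarily close to the identity, the homeomorphism can be taken to be monotone. Monotone maps are $1$-Lipschitz maps in rotated coordinates, so the geometry reduces to one explicit modification of a contraction.
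\end{abstract}

\section{Introduction}

Fix $n\ge1$ and let $\mu$ be Lebesgue measure on $\R^n$. A set $D\subseteq\R^n$ is \emph{$\aleph_1$-dense} if $|D\cap U|=\aleph_1$ for every nonempty open $U$. The \emph{twist} of a homeomorphism $f$ of $\R^n$ onto itself is
\[
\tw(f)=\sup_{x\ne x'}\angle\bigl(x-x',\,f(x)-f(x')\bigr)\in[0,\pi].
\]
We call $f$ \emph{absolutely continuous} if for every $\varepsilon>0$ there is $\delta>0$ such that $\mu(f(U))<\varepsilon$ for all open $U$ with $\mu(U)<\delta$. It is \emph{bi-absolutely continuous} (BAC) if both $f$ and $f^{-1}$ are absolutely continuous. The Proper Forcing Axiom (PFA) says that any $\aleph_1$ dense subsets of a proper poset are met by a single filter. Its restriction to ccc posets is $\mathrm{MA}(\aleph_1)$.

\begin{theorem}[{Kunen \cite[Theorem 1.9]{K}}]\label{thm:kunen}
Assume PFA. Let $\theta>\pi/2$ and let $D,E\subseteq\R^n$ be $\aleph_1$-dense. Then there is a BAC homeomorphism $f$ of $\R^n$ with $f(D)=E$ and $\tw(f)\le\theta$.
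\end{theorem}

\paragraph{Previous work.}
For $n=1$, and without absolute continuity, this is Baumgartner's theorem \cite{B1,B2}, which does not follow from $\mathrm{MA}(\aleph_1)$ \cite{AS}. For $n\ge2$, Stepr\=ans and Watson \cite{SW} obtained a homeomorphism with $f(D)=E$ from $\mathrm{MA}(\aleph_1)$. Kunen showed that this axiom does not suffice for Theorem~\ref{thm:kunen}, and that the theorem fails for $\theta=\pi/2$ when $n\ge2$ \cite[\S6]{K}.

The only earlier proof of Theorem~\ref{thm:kunen} that I know is Kunen's, which takes about thirty lemmas \cite[\S\S2--5]{K}. His forcing conditions carry a diffeomorphism of twist less than $\theta$ and bounds on the distribution of its Jacobian. To amalgamate two conditions, he linearizes the diffeomorphisms near finitely many points, deforms the linear parts to the identity, averages the two maps, and inserts rotations and expansions. The twist and the Jacobian have to be controlled at each step.

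\paragraph{What is new.}
A set $S\subseteq\R^n\times\R^n$ is \emph{monotone} if $\langle x-x',y-y'\rangle\ge0$ for all distinct $(x,y),(x',y')\in S$, and \emph{strictly monotone} if all these inequalities are strict. We identify maps with their graphs, so a homeomorphism is monotone exactly when its twist is at most $\pi/2$. We show that the unavoidable excess over $\pi/2$ can be put into a single matrix. Matrices are real, of size $n\times n$, and carry the operator norm.

\begin{theorem}\label{thm:main}
Assume PFA. Let $0<\varepsilon<1$ and let $D,E\subseteq\R^n$ be $\aleph_1$-dense. Then there are a matrix $A$ with $\|A-I\|\le\varepsilon$ and a monotone BAC homeomorphism $g$ of $\R^n$ with $g(AD)=E$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:kunen} from Theorem~\ref{thm:main}]
Choose $\varepsilon$ with $\arcsin\varepsilon\le\theta-\pi/2$ and put $f=g\circ A$. The matrix $A$ is invertible and multiplies $\mu$ by a constant, so $f$ is a BAC homeomorphism with $f(D)=E$. Since $|Ax-x|\le\varepsilon|x|$, we have $\angle(x,Ax)\le\arcsin\varepsilon$ for $x\neq0$. The triangle inequality for angles gives $\tw(f)\le\arcsin\varepsilon+\pi/2\le\theta$.
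\end{proof}

The proof of Theorem~\ref{thm:main} has two independent halves. Call $\Gamma\subseteq D\times E$ a \emph{link} between $D$ and $E$ if
\begin{itemize}
\item $\Gamma$ is a countable union of strictly monotone sets, and
\item for all $d\in D$ and $e\in E$, the sections $\{y:(d,y)\in\Gamma\}$ and $\{x:(x,e)\in\Gamma\}$ are dense in $\R^n$.
\end{itemize}

\begin{proposition}\label{prop:A}
Under the hypotheses of Theorem~\ref{thm:main}, there are a matrix $A$ with $\|A-I\|\le\varepsilon$ and a link between $AD$ and $E$.
\end{proposition}

\begin{proposition}\label{prop:B}
Assume $\mathrm{MA}(\aleph_1)$. If $D,E\subseteq\R^n$ have size $\aleph_1$ and there is a link between them, then $g(D)=E$ for some monotone BAC homeomorphism $g$ of $\R^n$.
\end{proposition}

Theorem~\ref{thm:main} follows by applying Proposition~\ref{prop:B} to $AD$ and $E$. Both proofs treat all $n\ge1$ at once and use only textbook facts about forcing and real analysis. In particular, we assume neither Baumgartner's theorem nor any result of \cite{K}.

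\paragraph{Sources of the ideas.}
The induction in Lemma~\ref{lem:pair} is Baumgartner's, in the form used in \cite[Lemma 2.4]{K}; the new ingredient is a ball of matrices that shrinks along the way. Collapsing the continuum before applying PFA comes from \cite{B2}, and forcing a partition into countably many homogeneous sets is familiar from \cite{ARS}. The coordinates in Section~\ref{sec:B} are Minty's \cite{M}; see also \cite{AA}. The metric there is modelled on Solecki's metric for absolutely continuous homeomorphisms of an interval \cite{S}. Forcing with a finite matching together with an approximation to a homeomorphism is standard (compare \cite{BB,K,SW}), and the final use of Fatou's lemma is as in \cite[Lemma 3.1]{K}.

\section{Finding a link: proof of Proposition~\ref{prop:A}}

Let $X=\R^n\times\R^n$, and write $\dir x=x/|x|$ for $x\ne0$. A \emph{matrix ball} is a closed ball of positive radius in the space of matrices. For a matrix ball $K$, define
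\[
(x,y)\sim_K(x',y')\quad\iff\quad\langle A(x-x'),\,y-y'\rangle>0\ \text{ for all }A\in K.
\]
This relation is symmetric and irreflexive, and it persists when $K$ shrinks. It is open in $X^2$ because $K$ is compact.

A \emph{task} is a set $\{d\}\times(E\cap B)$ or $(D\cap B)\times\{e\}$, where $d\in D$, $e\in E$, and $B$ is a rational open ball in $\R^n$. Its \emph{slice} is $\{d\}\times\R^n$ or $\R^n\times\{e\}$, respectively. There are $\aleph_1$ tasks, each task is uncountable, and only countably many tasks have any given slice. A subset of $D\times E$ that meets every task has dense sections.

\subsection*{A ccc poset under CH}

In this subsection we assume CH in place of PFA. List the tasks without repetition as $T_\xi$ $(\xi<\omega_1)$, and list all closed subsets of all the spaces $X^t$, $1\le t<\omega$, as $F_\eta$ $(\eta<\omega_1)$. Recursively choose distinct points $z_\xi\in T_\xi$ such that:
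\begin{itemize}
\item[$(*)$] If $\eta<\xi$, if $w$ is a finite (possibly empty) sequence from $\{z_\zeta:\zeta<\xi\}$, and if $(w,z_\xi)\in F_\eta$, then $(w,z^*)\in F_\eta$ for some $z^*\ne z_\xi$ in the slice of $T_\xi$.
\end{itemize}
A pair $(\eta,w)$ forbids a point $z$ only if $z$ is the unique point of the slice with $(w,z)\in F_\eta$. So only countably many points are forbidden at each stage, and the choice is possible. Let $Z=\{z_\xi:\xi<\omega_1\}$, ordered by index.

\begin{lemma}\label{lem:pair}
Let $(p_\alpha)$ be an uncountable indexed family of increasing $t$-tuples from $Z$, no two of which share an entry. Let $K$ be a matrix ball of radius $r$. Then there are $\alpha\ne\beta$ and a matrix ball $K'\subseteq K$ of radius $3^{-t}r$ such that $p_\alpha(i)\sim_{K'}p_\beta(i)$ for $1\le i\le t$.
\end{lemma}

\begin{proof}
We use induction on $t$, the case $t=0$ being trivial. Let $t\ge1$, $s=3^{-t}r$ and $M=\max_{A\in K}\|A\|$. The closure of the family in $X^t$ is some $F_\eta$. Write $p_\alpha(t)=z_{\xi_\alpha}=(d_\alpha,e_\alpha)$. Pass to an uncountable subfamily on which $\xi_\alpha>\eta$ and the slices of the tasks $T_{\xi_\alpha}$ are distinct and all of the same kind. The two kinds are interchanged by swapping the factors of $X$ and transposing the matrices. So suppose that the slices are $\{d_\alpha\}\times\R^n$; then the $d_\alpha$ are distinct.

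By $(*)$, we can change the last entry of $p_\alpha$ to some $(d_\alpha,e^*_\alpha)$ with $e^*_\alpha\ne e_\alpha$ so that the resulting tuple $p^*_\alpha$ lies in $F_\eta$. Choose disjoint rational balls $B\ni e_\alpha$ and $B^*\ni e^*_\alpha$ so small that $\{\dir(y-y^*):y\in B,\ y^*\in B^*\}$ has diameter less than $s/M$. Pass to an uncountable subfamily with the same $B$ and $B^*$. Then there is a unit vector $v$ such that
\begin{equation}\label{eq:v}
|\dir(e_\alpha-e^*_\beta)-v|<s/M\qquad\text{for all $\alpha,\beta$ in the subfamily.}
\end{equation}

Apply the induction hypothesis to the first $t-1$ entries of this subfamily. It gives $\alpha\ne\beta$ and a matrix ball $K''\subseteq K$ of radius $3s$, with centre $C$ say, such that $p_\alpha(i)\sim_{K''}p_\beta(i)$ for $i<t$. Put $u=\dir(d_\alpha-d_\beta)$. Interchanging $\alpha$ and $\beta$ if necessary, assume $\langle Cu,v\rangle\ge0$. Let $K'$ be the ball of radius $s$ centred at $C+2s\,vu^{\mathsf T}$. Then $K'\subseteq K''$, and every $A\in K'$ satisfies
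\[
\langle Au,v\rangle\ge\langle Cu,v\rangle+2s-s\ge s.
\]
By \eqref{eq:v}, $\langle Au,\dir(e_\alpha-e^*_\beta)\rangle>0$ for all $A\in K'$. Thus $p_\alpha(i)\sim_{K'}p^*_\beta(i)$ for all $i\le t$. Since $\sim_{K'}$ is open and $p^*_\beta\in F_\eta$, the same holds with some $p_\gamma$ from the original family in place of $p^*_\beta$. Finally, $\gamma\ne\alpha$ by irreflexivity.
\end{proof}

Let $\PP_Z$ consist of the pairs $(K,c)$ such that $K$ is a matrix ball contained in $\{A:\|A-I\|\le\varepsilon\}$, $c$ is a finite partial function from $Z$ to $\omega$ (a colouring), and
\begin{equation}\label{eq:col}
z\sim_K z'\quad\text{whenever $z\ne z'$ and $c(z)=c(z')$.}
\end{equation}
Put $(K',c')\le(K,c)$ if $K'\subseteq K$ and $c'\supseteq c$. For each task $T$, the conditions with $T\cap\dom c\ne\emptyset$ are dense: $Z$ meets $T$, and a new point can always be given an unused colour.

\begin{lemma}\label{lem:ccc}
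$\PP_Z$ is ccc.
\end{lemma}

\begin{proof}
Let $(K_\alpha,c_\alpha)$, $\alpha<\omega_1$, be conditions. Shrinking the balls to rational ones and thinning out, assume that all $K_\alpha$ equal $K$ and that the sets $\dom c_\alpha$ have the same size $m$ and form a $\Delta$-system. List $\dom c_\alpha$ as $p_\alpha(1),\dots,p_\alpha(m)$: first the $t$ points outside the root, in increasing order, and then the root, in a fixed order. Thin out so that $k_i=c_\alpha(p_\alpha(i))$ does not depend on $\alpha$. As $\sim_K$ is open, there are rational open boxes $O_i\ni p_\alpha(i)$ such that
\[
z\sim_K z'\quad\text{whenever $z\in O_i$, $z'\in O_j$, $i\ne j$ and $k_i=k_j$.}
\]
Thin out so that these boxes do not depend on $\alpha$ either.

Lemma~\ref{lem:pair}, applied to the first $t$ entries, gives $\alpha\ne\beta$ and $K'\subseteq K$. Then $(K',c_\alpha\cup c_\beta)$ is a common extension. Indeed, the colourings agree on the root. For distinct points $p_\alpha(i)$ and $p_\beta(j)$ of the same colour, the relation $\sim_{K'}$ holds by the choice of the boxes if $i\ne j$, and by Lemma~\ref{lem:pair} if $i=j$.
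\end{proof}

\subsection*{Applying PFA}

Now assume PFA. Let $\mathbb S$ be the usual countably closed collapse of $2^{\aleph_0}$ to $\aleph_1$. It forces CH, preserves $\aleph_1$ and adds no reals. So $D$ and $E$ remain $\aleph_1$-dense, and the tasks, the matrix balls and the relations $\sim_K$ are unchanged. Let $\dot Z$ name a set constructed as above in the extension.

The iteration $\mathbb S*\PP_{\dot Z}$ of a countably closed poset and a ccc poset is proper. We restrict it to the dense set of conditions whose second coordinate is the check name of a pair $(K,c)$. By PFA there is a filter that contains, for each task $T$, a condition with $T\cap\dom c\ne\emptyset$.

The balls $K$ occurring in this filter are compact and have the finite intersection property, so some matrix $A$ lies in all of them. In particular $\|A-I\|\le\varepsilon$. The union of the colourings occurring in the filter is a function $\bar c:\Gamma\to\omega$, where $\Gamma\subseteq D\times E$ meets every task. By \eqref{eq:col}, each set $\{(Ad,e):\bar c(d,e)=k\}$ is strictly monotone. As $A$ is invertible, $\{(Ad,e):(d,e)\in\Gamma\}$ has dense sections, so it is a link between $AD$ and $E$. \qed

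\section{From a link to a homeomorphism: proof of Proposition~\ref{prop:B}}\label{sec:B}

\subsection*{A separable space of monotone maps}

The \emph{Minty coordinates} $(u,v)$ of a point $(x,y)\in X$ are given by $x=u+v$ and $y=u-v$. For any two points,
\begin{equation}\label{eq:minty}
\langle x-x',y-y'\rangle=|u-u'|^2-|v-v'|^2.
\end{equation}
Let $\varphi:\R^n\to\R^n$ have compact support and Lipschitz constant $\Lip\varphi<1$. By the contraction principle, $\id+\varphi$ and $\id-\varphi$ are bi-Lipschitz bijections of $\R^n$. Hence so is
\[
h_\varphi=(\id-\varphi)\circ(\id+\varphi)^{-1}.
\]
In Minty coordinates the graph of $h_\varphi$ is the graph of $\varphi$, so $h_\varphi$ is monotone by \eqref{eq:minty}. Also $h_\varphi^{-1}=h_{-\varphi}$, and $h_\varphi$ is the identity off the support of $\varphi$. Let $\FF$ be the set of all these maps $h_\varphi$.

Each $h\in\FF$ is Lipschitz, so the Borel measure $U\mapsto\mu(h(U))$ is at most a constant multiple of $\mu$. It therefore has a bounded density $J_h$, which equals $1$ off a compact set. Thus
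\begin{equation}\label{eq:embed}
h\longmapsto\bigl(h-\id,\ \ h^{-1}-\id,\ \ J_h-1,\ \ J_{h^{-1}}-1\bigr)
\end{equation}
maps $\FF$ injectively into the separable Banach space $C_0(\R^n,\R^n)^2\times L^1(\R^n)^2$, where $C_0$ denotes continuous functions vanishing at infinity. Give $\FF$ the induced separable metric
\[
\rho(g,h)=\|g-h\|_\infty+\|g^{-1}-h^{-1}\|_\infty+\|J_g-J_h\|_1+\|J_{g^{-1}}-J_{h^{-1}}\|_1 .
\]

\begin{lemma}\label{lem:interp}
Let $W\subseteq\FF$ be open, let $h\in W$, and let $z_1,\dots,z_t$ be distinct points of the graph of $h$. Then there are open sets $O_i\ni z_i$ in $X$ with the following property. If $w_i,w_i'\in O_i$ and $\{w_i,w_i'\}$ is strictly monotone for each $i$ (we allow $w_i=w_i'$), then some $g\in W$ passes through all the points $w_i,w_i'$.
\end{lemma}

\begin{proof}
Let $h=h_\varphi$ and $\lambda=\Lip\varphi$. In Minty coordinates $z_i=(u_i,\varphi(u_i))$, with the $u_i$ distinct. Take $r>0$ so small that the closed balls $N_i$ of radius $r$ about the $u_i$ are disjoint. Put $\delta=(1-\lambda)r/5$ and
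\[
O_i=\{(u,v):|u-u_i|<\delta,\ |v-\varphi(u_i)|<\delta\}.
\]
Given the points $w_i,w_i'$, we construct a contraction $\psi$ through them that agrees with $\varphi$ off $N=\bigcup_iN_i$. We then show that $h_\psi\in W$ if $r$ is small enough, independently of these points.

\emph{Construction.} To define $\psi$ on $N_i$, translate the variable $u$ so that $u_i=0$. Let $(a,b)$ and $(a',b')$ be the Minty coordinates of $w_i$ and $w_i'$. Let $\chi(u)$ be $1$ for $|u|\le3\delta$ and $(r-|u|)/(r-3\delta)$ for $3\delta\le|u|\le r$. Put $P(u)=(1-\chi(u))\,r\dir u$, with $P(0)=0$. Define
\[
\psi(u)=\varphi(P(u))+\chi(u)\bigl(b-\varphi(0)\bigr)
+\max\Bigl(0,\,1-\frac{|u-a'|}{|a-a'|}\Bigr)(b'-b).
\]
The last term is omitted if $w_i=w_i'$. Otherwise $|b-b'|<|a-a'|$ by \eqref{eq:minty}, so this term is well defined and has Lipschitz constant less than $1$. It vanishes for $|u|\ge3\delta$, because $|a|,|a'|<\delta$.

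On the sphere $|u|=r$ we have $\psi=\varphi$. On the ball $|u|\le3\delta$ the first two terms add up to the constant $b$. So $\psi(a)=b$, $\psi(a')=b'$, and $\psi$ has Lipschitz constant less than $1$ on this ball. On the shell $3\delta\le|u|\le r$, the map $P$ stretches by $r/(r-3\delta)$ radially and by $|P(u)|/|u|\le1$ tangentially. So along any segment in the shell, $\psi$ has Lipschitz constant at most
\[
\frac{\lambda r+\delta}{r-3\delta}<1 .
\]
Every segment in $\R^n$ splits into finitely many pieces, each lying in an inner ball, in a shell, or where $\psi=\varphi$. Hence $\Lip\psi<1$. The map $g=h_\psi$ belongs to $\FF$ and passes through all $w_i,w_i'$.

\emph{Estimate.} The function $\psi-\varphi$ is $2$-Lipschitz and vanishes off $N$, so $\|\psi-\varphi\|_\infty\le2r$. For every $u$,
\[
g(u+\psi(u))=u-\psi(u)\qquad\text{and}\qquad h(u+\varphi(u))=u-\varphi(u).
\]
It follows that $\|g-h\|_\infty\le2r(1+\Lip h)$, and that $g=h$ off $S=(\id+\varphi)(N)$. Hence $J_g=J_h$ almost everywhere off $S$. As $g$ and $h$ are bijections, also $g(S)=h(S)=(\id-\varphi)(N)$, a set covered by $t$ balls of radius $2r$. Therefore
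\[
\|J_g-J_h\|_1\le\int_S(J_g+J_h)\,d\mu=2\mu(h(S))\le2t(4r)^n.
\]
Replacing $\varphi,\psi$ by $-\varphi,-\psi$ gives the corresponding bounds for the inverses. So $\rho(g,h)$ has a bound that depends only on $h$, $t$ and $r$ and tends to $0$ with $r$.
\end{proof}

\subsection*{Applying $\mathrm{MA}(\aleph_1)$}

Let $\Gamma=\bigcup_{k<\omega}\Gamma_k$ be a link between $D$ and $E$, with each $\Gamma_k$ strictly monotone. Fix a countable base for $\FF$. A \emph{condition} is a pair $(\sigma,W)$ such that $\sigma\subseteq\Gamma$ is finite, $W$ is a basic open set, and $\sigma\subseteq h$ for some $h\in W$. We call such an $h$ a \emph{witness}. Put $(\sigma',W')\le(\sigma,W)$ if $\sigma'\supseteq\sigma$ and $W'\subseteq W$.

\emph{The poset is ccc.} Given a condition $(\sigma,W)$ with $\sigma=\{z_1,\dots,z_t\}$, apply Lemma~\ref{lem:interp} to a witness and shrink each $O_i$ to a rational open box containing $z_i$. Choose $k_i$ with $z_i\in\Gamma_{k_i}$, and label the condition by $(W,O_1,k_1,\dots,O_t,k_t)$. There are countably many labels. If $(\sigma',W)$, with $\sigma'=\{z_1',\dots,z_t'\}$, has the same label, then $z_i,z_i'\in O_i\cap\Gamma_{k_i}$ for all $i$. By Lemma~\ref{lem:interp}, $(\sigma\cup\sigma',W)$ is a common extension.

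\emph{Dense sets.} For each $d\in D$, the conditions with $d\in\dom\sigma$ are dense. Indeed, let $(\sigma,W)$ have witness $h$, with $d\notin\dom\sigma$, and apply Lemma~\ref{lem:interp} to the points of $\sigma\cup\{(d,h(d))\}$. Since $\Gamma$ has dense sections, the resulting neighbourhood of $(d,h(d))$ contains some $(d,e)\in\Gamma$. Then $(\sigma\cup\{(d,e)\},W)$ is a condition. Likewise, for each $e\in E$, the conditions with $e\in\ran\sigma$ are dense. For each $j\ge1$, the conditions with $\diam W<1/j$ are dense, since we can shrink $W$ around a witness.

\emph{The limit.} By $\mathrm{MA}(\aleph_1)$, some filter $G$ meets all these dense sets. Choose $(\sigma_j,W_j)\in G$ with $\diam W_j<1/j$, and choose $h_j\in W_j$. Any two of the $W_j$ intersect, so $(h_j)$ is $\rho$-Cauchy and its image under \eqref{eq:embed} converges. In particular, $h_j\to g$ and $h_j^{-1}\to\tilde g$ uniformly, for some continuous maps $g$ and $\tilde g$. Passing to the limit in $h_j\circ h_j^{-1}=h_j^{-1}\circ h_j=\id$ shows that $g$ is a homeomorphism with inverse $\tilde g$. It is monotone because every $h_j$ is.

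Let $(\sigma,W)\in G$ and $(d,e)\in\sigma$. A witness for a common extension of $(\sigma,W)$ and $(\sigma_j,W_j)$ lies in $W_j$ and maps $d$ to $e$. So $|h_j(d)-e|<1/j$ for all $j$, and $g(d)=e$. Every $d\in D$ and every $e\in E$ occurs in such a pair, so $g(D)=E$.

Finally, $J_{h_j}-1$ converges in $L^1$ to some function $H$. Let $U$ be open. If $y\in g(U)$, then $h_j^{-1}(y)\in U$, that is, $y\in h_j(U)$, for all large $j$. By Fatou's lemma,
\[
\mu(g(U))\le\liminf_j\mu(h_j(U))=\liminf_j\int_UJ_{h_j}\,d\mu\le\mu(U)+\int_U|H|\,d\mu .
\]
Since $H$ is integrable, the right side tends to $0$ uniformly as $\mu(U)\to0$. So $g$ is absolutely continuous, and the same argument applies to $g^{-1}$. This proves Proposition~\ref{prop:B}, and with it Theorems~\ref{thm:main} and~\ref{thm:kunen}. \qed

\begin{remark}
For $n=1$, a link can also be obtained from Baumgartner's axiom BA, which says that all $\aleph_1$-dense subsets of $\R$ are order isomorphic. For each rational interval $B$, take order isomorphisms $D\to E\cap B$ and $D\cap B\to E$, and let $\Gamma$ be the union of their graphs. So by Proposition~\ref{prop:B}, the case $n=1$ of Theorem~\ref{thm:kunen} already follows from $\mathrm{BA}+\mathrm{MA}(\aleph_1)$.
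\end{remark}

\begin{thebibliography}{99}

\bibitem{ARS} U. Abraham, M. Rubin and S. Shelah, On the consistency of some partition theorems for continuous colorings, and the structure of $\aleph_1$-dense real order types, \emph{Ann. Pure Appl. Logic} 29 (1985), 123--206.

\bibitem{AA} G. Alberti and L. Ambrosio, A geometrical approach to monotone functions in $\R^n$, \emph{Math. Z.} 230 (1999), 259--316.

\bibitem{AS} U. Avraham and S. Shelah, Martin's axiom does not imply that every two $\aleph_1$-dense sets of reals are isomorphic, \emph{Israel J. Math.} 38 (1981), 161--176.

\bibitem{BB} S. Baldwin and R. E. Beaudoin, Countable dense homogeneous spaces under Martin's axiom, \emph{Israel J. Math.} 65 (1989), 153--164.

\bibitem{B1} J. E. Baumgartner, All $\aleph_1$-dense sets of reals can be isomorphic, \emph{Fund. Math.} 79 (1973), 101--106.

\bibitem{B2} J. E. Baumgartner, Applications of the proper forcing axiom, in \emph{Handbook of Set-Theoretic Topology}, North-Holland, 1984, 913--959.

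\bibitem{K} K. Kunen, Homeomorphisms with small twist, arXiv:1202.5813 (2012).

\bibitem{M} G. J. Minty, Monotone (nonlinear) operators in Hilbert space, \emph{Duke Math. J.} 29 (1962), 341--346.

\bibitem{S} S. Solecki, Polish group topologies, in \emph{Sets and Proofs}, London Math. Soc. Lecture Note Ser. 258, Cambridge Univ. Press, 1999, 339--364.

\bibitem{SW} J. Stepr\=ans and W. S. Watson, Homeomorphisms of manifolds with prescribed behaviour on large dense sets, \emph{Bull. London Math. Soc.} 19 (1987), 305--310.

\end{thebibliography}

\end{document}
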